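\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Trace}{Trace}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Ff}{\mathbb F}
\newcommand{\Pp}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\BB}{\mathbb B}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\UU}{\mathcal U}

\begin{document}
\title[$p$-ranks of Hermitian quadrangles and quadrics]
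{The $p$-ranks of the Hermitian generalized quadrangles and of the finite quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Generalized quadrangle, Hermitian variety, quadric, $p$-rank,
Frobenius direct image, spinor module}

\begin{abstract}
We determine the $p$-ranks of the point-line incidence matrices of the
generalized quadrangles $\mathrm H(3,q^2)$ and $\mathrm H(4,q^2)$, for every
power $q$ of a prime $p$. With the known results on the symplectic quadrangle,
this gives the $p$-rank of every finite classical generalized quadrangle. We
also determine the $p$-rank of the incidence between points and lines on every
nonsingular quadric of higher dimension. The proofs identify the space of
functions on the points with a trace of the Frobenius direct image functor, and
compute the code of lines from spinor bundles.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

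Let $p$ be a prime, let $q=p^t$, and let $k$ be an algebraic closure of $\Ff_p$.
For a finite point-line geometry $\Gamma$, let $C(\Gamma)$ be the span of the
characteristic functions of the lines in the space of $k$-valued functions on
the points. Its dimension is the $p$-rank of the incidence matrix, which we
write as $\rank_p\Gamma$. For projective spaces over $\Ff_q$ it is given by
Hamada's formula \cite{H}, and the module structure behind that formula was found
by Bardoe and Sin \cite{BS}. Our subject is the same problem for the classical
polar spaces, and above all for the classical generalized quadrangles
\[
\mathrm W(3,q),\quad \mathrm Q(4,q),\quad \mathrm Q^-(5,q),\quad
\mathrm H(3,q^2),\quad \mathrm H(4,q^2).
\]
The first two are dual to each other, and so are the next two \cite{PT}. Thus
there are three $p$-ranks to be found.

One of them is known. The $p$-rank of $\mathrm W(3,q)$ was computed by Sastry
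and Sin \cite{SS} for $p=2$, by de Caen and Moorhouse \cite{dCM} for $q=p$, and
by Chandler, Sin and Xiang \cite{CSX1} for all odd $q$. The papers
\cite{CSX1,CSX2} treat all symplectic polar spaces, and therefore also the
parabolic quadrics in characteristic $2$. For the other quadrics and for
Hermitian varieties, the known formulas concern points and hyperplanes
\cite{BM,M,AS}. The point-line problem for the two Hermitian quadrangles is
recorded as open by Arslan and Sin \cite[\S1.2]{AS}; see also the survey
\cite{S}. We solve it here. Our first theorem covers $\mathrm H(3,q^2)$ and all
the remaining quadrics.

\begin{theorem}\label{quadrics}
Let $\Gamma$ be the geometry of points and lines on a nonsingular quadric in
$\mathrm{PG}(N-1,q)$, where $N\ge6$, and $N$ is even if $p=2$. Write
\[
\frac{z(z+1)\cdots(z+N-4)\,(2z+N-4)}{(N-2)!}=\sum_{i=1}^{N-2}c_iz^i,
\]
and let $\alpha_1,\dots,\alpha_{N-3}$ be the zeros of $\sum_i c_i/(z-p^i)$.
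\begin{enumerate}
\item[(i)] If $N\geq7$, then
\[
\rank_p\Gamma=1+\alpha_1^t+\dots+\alpha_{N-3}^t+\epsilon q^{N/2-1},
\]
where $\epsilon=1,0,-1$ for a hyperbolic, parabolic or elliptic quadric
respectively.
\item[(ii)] If $N=6$, then
\begin{align*}
\rank_p\mathrm H(3,q^2)=\rank_p\mathrm Q^-(5,q)
&=1+\alpha_1^t+\alpha_2^t+\alpha_3^t-\Bigl(\frac{p^3+2p}{3}\Bigr)^t,\\
\rank_p\mathrm Q^+(5,q)&=\rank_p\mathrm Q^-(5,q)+2\binom{p+2}{3}^t.
\end{align*}
\end{enumerate}
\end{theorem}

The formula for $\mathrm H(4,q^2)$ involves three matrices which depend only on
$p$. Define a linear form $\chi$ on Laurent polynomials in $\xi,\eta$ by
\[
\chi(\xi^a\eta^b)=\tfrac1{144}(a+1)(a+2)(a+3)(b+1)(b+2)(b+3)(a+b+4),
\]
and put $\bar g=g(\xi^{-1},\eta^{-1})$. Let $g_1,\dots,g_{11}$ be the nine
monomials $\xi^a\eta^b$ with $0\le a,b\le2$, the polynomial
$\xi\eta^3+\xi^2(10\eta^2-5\eta^3+\eta^4)$, and the image of this polynomial
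under the exchange of $\xi$ and $\eta$. Let $\Pi$ be the matrix of the
permutation of the $g_i$ induced by that exchange, and set
\[
D=\bigl(\chi(g_i\bar g_j)\bigr)^{-1}
\Bigl(\chi\bigl(g_i(\xi^p,\eta^p)\,\bar g_j\bigr)
-\chi\bigl((\xi\eta)^{-2}g_i\bigr)\,\chi\bigl((\xi\eta)^{p-4}g_j\bigr)\Bigr).
\]
Let $d_\lambda$ be the coefficient of $z^\lambda$ in $(1+z+\dots+z^{p-1})^5$, and
put
\begin{align*}
s&=\tfrac1{48}(p-2)(p-1)^2p(p+1)(p+2),&
u&=\tfrac1{144}(p-3)(p-2)^2(p-1)^2p,\\
v&=\tfrac1{48}(p-2)(p-1)p(p+1)^2(p+2),&
w&=\tfrac1{144}p(p+1)^2(p+2)^2(p+3)-d_{2p-2},
\end{align*}
\[
E_\pm=\begin{pmatrix}
d_{p-1}&d_{2p-1}&0&d_{3p-1}\\
d_{p-2}&d_{2p-2}&0&d_{3p-2}+u\pm w\\
d_{p-2}&0&d_{2p-2}&d_{3p-2}+v\pm s\\
d_{p-3}&0&d_{2p-3}&d_{3p-3}+s\pm v
\end{pmatrix}.
\]

\begin{theorem}\label{hermitian}
For every prime power $q=p^t$,
\[
\rank_p\mathrm H(4,q^2)=\Trace(\Pi D^t)-\Trace(E_+^t)+\Trace(E_-^t).
\]
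\end{theorem}

If $p=2$, then $E_+=E_-$ and only the first term remains. For $q=2,3,4$ the
formulas give the ranks $21$, $90$, $261$ for $\mathrm H(3,q^2)$ and $120$,
$1746$, $11050$ for $\mathrm H(4,q^2)$. We do not treat Hermitian polar spaces
of rank greater than two, or flats other than lines.

The $p$-rank formulas of \cite{H,CSX1} are sums over cyclic tuples
$(s_0,\dots,s_{t-1})$ of products of $t$ dimensions. In Hamada's formula these
dimensions are the multiplicities of $\OO(-s_{j+1})$ in the Frobenius direct
image $F_*\OO(-s_j)$ on projective space. We read such a sum as a trace of
$F_*^t$ on a category of sheaves. On a quadric, spinor bundles appear beside the
line bundles; their occurrence in direct images was studied by Langer \cite{La}
and Achinger \cite{A}. For $\mathrm H(4,q^2)$ we use the variety of incident
points and hyperplanes in $\Pp^4$, on which $F_*\OO$ was studied by Samokhin
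\cite{Sa}.

Section~\ref{traces} sets up the traces, and Section~\ref{spinors} collects the
facts we need about spinor modules. Theorem~\ref{quadrics} is proved in
Section~\ref{quadricproof}. In Section~\ref{code} we find a spanning set of the
code of $\mathrm H(4,q^2)$ consisting of products of $t$ digits. In
Section~\ref{modules} we place the code inside a space of dimension
$\Trace(\Pi D^t)$, and in Section~\ref{dimension} we compute its codimension
there.

\section{Traces of Frobenius}\label{traces}

\subsection{Words}
Let $X$ be a smooth projective variety over $k$, defined over $\Ff_p$, and let
$F\colon X\to X$ be the $k$-morphism which raises coordinates to the $p$-th power.
Let $\theta$ be an automorphism commuting with $F$, with $\theta^2=1$. Put
$\phi=\theta F^t$, and let $k[X^\phi]$ be the space of functions on the fixed
points of $\phi$.

A \emph{word} consists of vector bundles $P_0,\dots,P_t$, its \emph{entries},
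with $P_t=\theta^*P_0$, and maps $f_j\colon P_{j+1}\to F_*P_j$. By adjunction the
$f_j$ compose to a map $\phi^*P_0\to P_0$. Its traces on the fibres over
$X^\phi$ form the \emph{trace function} of the word. If $P_j=\OO(-s_j)$, then
$f_j$ is a form of degree $ps_{j+1}-s_j$, and the trace function is
\begin{equation}\label{digits}
f_0(x)f_1(x^p)\cdots f_{t-1}(x^{p^{t-1}}).
\end{equation}

More generally, let $\PP$ be a $\theta$-stable set of objects in a $k$-linear
category and $B$ a bimodule over it. We may form words with entries in $\PP$ and
$f_j\in B(P_{j+1},P_j)$. Let $Z(\PP,B)$ be the cyclic tensor product over $\PP$
of $t$ copies of $B$. It is spanned by the words, subject to multilinearity and
to the rule that a morphism between entries may be moved from one $f_j$ to its
cyclic neighbour.

\subsection{The complexes $\TT(\CC)$}
We use twisted Hochschild homology of dg categories, for which see
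\cite{Lu,Po}. All complexes are graded cohomologically. Let $\DD$ be $D^b(X)$
or a dg category with a full exceptional collection, with an action of $\theta$
and a dg endofunctor $\Phi$. Let $\CC\subseteq\DD$ be a $\theta$-stable admissible
subcategory, and let $\pi$ be the right adjoint of the inclusion. We write
$\TT(\CC,\Phi)$, or $\TT(\CC)$, for the Hochschild complex of $\CC$ with
coefficients in $\theta^*(\pi\Phi)^t$. It is the derived version of the cyclic
tensor product above, for the bimodule $\RHom(-,\Phi-)$. There is a natural map
$\TT(\CC)\to\TT(\DD)$.

The complex $\TT(D^b(X),F_*)$ computes the functions on the derived intersection
of the diagonal with the graph of $\phi$, and the class of a word is its
fibrewise trace; see \cite{KP}. Since $d\phi=0$, the intersection is transverse.
Hence
\begin{equation}\label{lefschetz}
\TT(D^b(X),F_*)=k[X^\phi],
\end{equation}
and a word corresponds to its trace function.

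\begin{lemma}\label{trace}
\begin{enumerate}
\item[(i)] Let $G_1,\dots,G_n$ be a full exceptional collection in $\DD$,
permuted by $\theta$. Let $V_{ij}$ be the complexes of vector spaces such that
$\Phi G_i$ has components $V_{ij}\otimes G_j$. Call $(i_0,\dots,i_t)$ a
\emph{cycle} if $G_{i_t}\cong\theta^*G_{i_0}$. Then $\TT(\DD)$ is an iterated
extension of the complexes $\bigotimes_jV_{i_ji_{j+1}}$, one for each cycle. If
$\CC$ is generated by some of the $G_i$ and the others lie in $\CC^\perp$, then
$\TT(\CC)$ is built in this way from the cycles within $\CC$, and the cone of
$\TT(\CC)\to\TT(\DD)$ from the other cycles.
\item[(ii)] If $\Phi\CC\subseteq\CC$, then
$\TT(\DD)=\TT(\CC)\oplus\TT({}^\perp\CC)$.
\item[(iii)] Suppose that $\CC$ is generated by a finite $\theta$-stable set
$\PP$, and that $\RHom(P,P')$ and $B(P,P')=\RHom(P,\Phi P')$ lie in degree $0$
for $P,P'\in\PP$. Then $\TT(\CC)$ has no positive cohomology, and
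$H^0\TT(\CC)=Z(\PP,B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Hochschild complex is exact in the coefficient functor and is invariant under
cyclic permutation of a composite. So $\TT(\CC)$ is also the Hochschild complex of
$\DD$ with coefficients in $\theta^*(\pi\Phi)^t$, and the map to $\TT(\DD)$ comes
from $\pi\to\mathrm{id}$. In (i), the identity functor has a filtration with
factors of the form $M\mapsto V_j(M)\otimes G_j$, and $\pi$ is one of its steps.
Insert this filtration at each of the $t$ places, and use the fact that the
Hochschild complex of a functor $M\mapsto V(M)\otimes G$ is $V(G)$. For (ii),
insert the two-step filtration given by $\DD=\langle\CC,{}^\perp\CC\rangle$. The
mixed terms vanish, and $\TT(\CC)\to\TT(\DD)$ splits the remaining triangle. In
(iii), Morita invariance allows us to use the cyclic bar complex of $\PP$.
\end{proof}

By (i), the Euler characteristic of $\TT(\CC)$ is the trace of
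$\theta^*(\pi\Phi)^t$ on $K_0(\CC)$. Part (i) also holds, with the same proof,
when different functors are used at the $t$ places. We call $\Phi$
\emph{positive} for the collection if every $V_{ij}$ lies in degrees $\geq0$.
This is so if each $\Phi G_i$ has a right resolution by sums of the $G_j$.

\begin{corollary}\label{positive}
In Lemma~\ref{trace}(i), let $\Phi$ be positive. Then $\TT(\CC)$ has no negative
cohomology, and $H^0\TT(\CC)\to H^0\TT(\DD)$ is injective.
\end{corollary}

\section{Spinor modules}\label{spinors}

Let $A$ be a polynomial ring in $N\geq6$ variables, with $N$ even if $p=2$. Let
$Q$ be the standard split quadratic form, let $R=A/(Q)$, and let $\bar A$ be the
quotient of $A$ by the $p$-th powers of the variables. Modules are graded, maps
have degree zero, and a module and its sheaf are denoted by the same letter. The
module $F_*M$ has $M_{pj}$ as its component of degree $j$, the variables acting
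by their $p$-th powers. The functor $F_*$ is exact, preserves maximal
Cohen--Macaulay (MCM) modules, and commutes with the duality on them defined by
the canonical module $R(2-N)$.

By \cite{BEH}, every MCM module is a direct sum of modules $R(-i)$ and
\emph{spinor modules}. Up to shift there is one spinor module if $N$ is odd, and
there are two if $N$ is even. A spinor module $S$ is generated in a single
degree $n$, its \emph{degree}. It has a doubly infinite linear free resolution,
and its syzygy $\Omega^iS$ is a spinor module of degree $n+i$ for every
$i\in\mathbb Z$. In particular $S$ embeds in a free module generated in degree
$n-1$, through which every map from $S$ to a free module factors. We call the
generators of this free module the \emph{cogenerators} of $S$. For spinor modules
$S_1,S_2$, the group $\Ext^i(S_1,S_2)$ in the stable category is $k$ if
$S_2\cong\Omega^iS_1$, and is zero otherwise.

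The next lemma is essentially contained in \cite{La,A}. We include a proof of
the form that we need.

\begin{lemma}\label{position}
\begin{enumerate}
\item[(i)] If $F_*R(-m)$ has a spinor summand of degree $n$, then
\[
0\le\tfrac12N(p-1)-(pn-m)\le p-2.
\]
\item[(ii)] Let $M$ have a free resolution whose $h$-th term is generated in
degrees $\le m+h$, and put $\nu=N/2+(m-N/2)/p$. If $S$ is a spinor module of
degree $n$, then $\Ext^i_R(S,F_*M)=0$ whenever $i\geq1$ and $n+i>\nu$. In
particular, if $M$ is MCM, the spinor summands of $F_*M$ have degree at most $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Multiplication by $Q$ and by $Q^{p-1}$ gives a matrix factorization of
$Q^p$ over the ring of $p$-th powers, with cokernel $F_*R(-m)$. Reduce it modulo
the $p$-th powers of the variables. We find that the generators of degree $n$ of
the spinor summands form the component of degree $pn-m$ of
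$\ker Q^{p-1}/\operatorname{im}Q$ on $\bar A$.

Call a graded Jordan block of $Q$ a string. For a hyperbolic plane, and for a
single square, $\bar A$ is a sum of strings of length at most $p$, each
symmetric about the middle degree. Such a string is a restricted simple
$\SL_2$-module, with $Q$ acting as the raising operator. A tensor product of
these is a tilting module, so it is a sum of simple modules of dimension less
than $p$ and modules which are projective for the restricted Lie algebra
\cite[II.E]{J}. Hence every string of length $a+1<p$ in $\bar A$ starts in degree
$\frac12N(p-1)-a$. This proves (i).

(ii) Let $L_h$ be the $h$-th term of the resolution. By (i), the spinor summands
of $F_*L_h$ have degree at most $\nu+h/p$, so $\Ext^{i+h}(S,F_*L_h)=0$. Therefore
$\Ext^i(S,F_*M)$ embeds in $\Ext^{i+h}(S,F_*\Omega^hM)$ for every $h$. For large
$h$, the module $F_*\Omega^hM$ is MCM and is generated in degrees at most
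$(m+h)/p+N<n+i+h$, so this group is zero.
\end{proof}

We shall often compare $\Ext$ groups of modules and of sheaves by the following
observation. If $R\Gamma(M(j))=M_j$ for every degree $j$ which occurs in a free
resolution of $L$, then $\Ext^*_X(L,M)=\Ext^*_R(L,M)$.

\section{The $p$-ranks of the quadrics}\label{quadricproof}

Let $\Gamma$ be as in Theorem~\ref{quadrics}, and let $X=\operatorname{Proj}R$.
We take $\theta=1$, except that in the elliptic case $\theta$ exchanges the two
coordinates of a hyperbolic plane. Then $X^\phi$ is the point set of $\Gamma$.
Let $C^0$ be the span of the characteristic functions of the sections of
$X^\phi$ by $4$-dimensional subspaces of $\Ff_q^N$, and put $e=N-4$.

By \cite{BS}, the code of subspaces of codimension $e$ in a projective space is
spanned by the functions (\ref{digits}) with $0\leq s_j\le e$. Thus $C^0$ is
spanned by the trace functions of the words in $\OO,\OO(-1),\dots,\OO(-e)$.

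\begin{lemma}\label{sections}
If $\Gamma\neq\mathrm Q^+(5,q)$, then $C(\Gamma)=C^0$. The code of
$\mathrm Q^+(5,q)$ is spanned by $C^0$ and the singular planes.
\end{lemma}

\begin{proof}
Let $L$ be a singular line. Unless $\Gamma=\mathrm Q^+(5,q)$, the space
$L^\perp/L$ contains an anisotropic $2$-space, whose preimage meets the quadric in
$L$. In the excluded case $L^\perp$ meets the quadric in two planes through $L$.
This gives one inclusion.

For the other, note that a plane, a quadratic cone and a hyperbolic quadric are
each, modulo $p$, a sum of $q+1$ lines. Pairs of planes and singular solids
are also combinations of lines. The only remaining section is an elliptic
quadric. It is a hyperplane section of some $\mathrm Q(4,q)\subseteq\Gamma$, so it
suffices to show that the code of $\mathrm Q(4,q)$ contains all hyperplane
sections. It contains the constant function $1$, which is the sum of all the lines.

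Let $q$ be odd. The section by $\ell=0$ has characteristic function
$1-\ell^{q-1}$. The forms of degree $p-1$ on $\mathrm Q(4,q)$ make up a module of
dimension $p(p+1)(2p+1)/6$, which is simple by \cite[Theorem 1.1]{AS}. By
Steinberg's theorems the $\ell^{q-1}$ span a simple module for the finite group.
It is generated by a tangent $\ell$, whose section is a cone.

Let $q$ be even (compare \cite{BaS}), and write $Q=x_0^2+x_1x_2+x_3x_4$. The
nontangent hyperplanes are $x_0=\sum\ell_ix_i$, and the section is elliptic
exactly when $\tau(\ell)=1$, where $\tau$ is the absolute trace of
$\ell_1\ell_2+\ell_3\ell_4$. Let $f$ be orthogonal to all lines, and put
\[
g(\ell)=\sum_xf(x)\Bigl(x_0+\sum_i\ell_ix_i\Bigr)^{q-1}.
\]
Then $\tau g=g$, and we must show that $g=0$. Filter the functions of $\ell$ by
degree in the $4t$ variables $\ell_i^{2^j}$. The graded algebra is a tensor
product of $t$ exterior algebras on four generators. The leading term of $g$ has
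degree at most one in each factor. That of $\tau$ is $\sum\omega_j$, where
$\omega_j$ is a symplectic form in the $j$-th factor. The product of these leading
terms is zero. By separating multidegrees we see that $\omega_0$ annihilates the
leading term of $g$. Multiplication by $\omega_0$ is injective in degrees $0$ and
$1$, so $g=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quadrics}]
Consider Kapranov's exceptional collection \cite{K}, made up of
$\OO,\dots,\OO(-e-1)$ and the spinor bundles of degree $1$. It is full in every
characteristic. Indeed it generates the spinor bundles of degrees $1,\dots,N-2$,
and the $(N-2)$-th syzygy in the linear resolution of a point is a sum of these.

The modules in the collection vanish in negative degrees and have dimension at
most one in degree $0$, and their duals vanish in degrees $\le0$. These
properties pass to direct images. So the direct images are sums of bundles
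$\OO(-j)$ with $0\le j\le e+1$ and spinor bundles of degrees $1,\dots,N-2$. Each
of these has a right resolution by the collection, and $F_*$ is positive.

Let $\CC$ be generated by the collection without $G=\OO(-e-1)$; then
$G\in\CC^\perp$. The category $\CC$ is also generated by the set $\PP$
consisting of $\OO,\dots,\OO(-e)$ and the spinor bundles of degree $e+1$. By
Lemma~\ref{position}, the spinor summands of $F_*P$, for $P\in\PP$, have degree at
most $e$, except that degree $e+1$ can occur when $N=6$ and $P$ is a spinor
bundle. Thus Lemma~\ref{trace}(iii) applies. With Corollary~\ref{positive} and
(\ref{lefschetz}), it shows that $\TT(\CC)$ lies in degree $0$ and is the span of
the trace functions of the words in $\PP$.

We compute its dimension. The coefficient of $G$ in the class of $F^j_*G$ is
\[
\chi(F^j_*G,G)=\dim R_{p^j-1}=\sum_ic_ip^{ij}.
\]
Let $D_1$ and $D_0$ be the matrices of $F_*$ and $\pi F_*$ on the
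$\theta$-invariants of $K_0(X)$ and $K_0(\CC)$. By Cramer's rule,
\[
\frac{\det(1-zD_0)}{\det(1-zD_1)}=\sum_i\frac{c_i}{1-p^iz}
=\frac{\prod_i(1-\alpha_iz)}{\prod_{i=1}^{N-2}(1-p^iz)}.
\]
The two functors agree on the anti-invariants. Since
$|X^\phi|=1+q+\dots+q^{N-2}+\epsilon q^{N/2-1}$, we obtain
\begin{equation}\label{euler}
\dim\TT(\CC)=1+\sum_i\alpha_i^t+\epsilon q^{N/2-1}.
\end{equation}

If $F_*P_j$ has no spinor summand of degree $e+1$ and $P_{j+1}\in\PP$ is a spinor
bundle, then $f_j$ factors through a sum of copies of $\OO(-e)$. We may then replace
$P_{j+1}$ by this sum. For $N\ge7$ it follows that $\TT(\CC)=C^0$, which proves (i).

Let $N=6$. The same argument shows that $C^0$ is spanned by all the words in $\PP$
having at least one line bundle as an entry. Let $S^+,S^-$ be the spinor bundles of
degree $3$, and let $V_{\pm\pm}$ be the spaces of multiplicities of these bundles
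in $F_*S^+$ and $F_*S^-$. Then $\TT(\CC)/C^0$ is the sum of the tensor products of the
$V_{\pm\pm}$ over the cycles in $\{S^+,S^-\}$. With $a=\dim V_{++}=\dim V_{--}$
and $b=\dim V_{+-}=\dim V_{-+}$, its dimension is $(a+b)^t+\epsilon(a-b)^t$.

Duality exchanges the spinor degrees $n$ and $5-n$. So Lemma~\ref{position}
shows that, for $S$ of degree $2$ or $3$, all spinor summands of $F_*S$ have the
same degree as $S$. For $S$ of degree $2$, the Hilbert series of $S$ and $F_*S$ are
$4\sum_j\binom{j+2}4z^j$ and $4\sum_j\binom{pj+2}4z^j$. As rational functions they
take the values $1/8$ and $(p^3+2p)/24$ at $z=-1$, where the series of a free
module vanishes. Hence $a+b=(p^3+2p)/3$. Next, a singular plane $\sigma$ has a
resolution
\begin{equation}\label{plane}
0\to S^\pm\to\OO(-2)^4\to\OO(-1)^3\to\OO\to\OO_\sigma\to0,
\end{equation}
the sign depending on its family. So $[S^+]-[S^-]$ is the difference of the classes
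of two planes. This class is unchanged by twisting, and $F_*$ multiplies it by
$p^2$. Hence $a-b=p^2$ and $a=\binom{p+2}3$. By (\ref{euler}), for both signs of
$\epsilon$,
\[
\dim C^0=1+\alpha_1^t+\alpha_2^t+\alpha_3^t-(a+b)^t.
\]
This settles $\mathrm Q^-(5,q)$ and its dual.

It remains to show that the planes of $\mathrm Q^+(5,q)$ span a space of dimension
$2a^t$ modulo $C^0$. Take $\sigma$ defined over $\Ff_p$, and lift the Frobenius map
$\OO_\sigma\to F_*\OO_\sigma$ to (\ref{plane}). Frobenius acts as zero on conormal
spaces, so the characteristic function of $\sigma$ is the alternating sum of the
resulting trace functions. Modulo $C^0$ it therefore lies in
$V_{++}^{\otimes t}\oplus V_{--}^{\otimes t}$. This space is stable under
$\SL_4(q)$, so $2a^t$ is an upper bound. For the lower bound, sum a function over
each plane of one family, and regard the result modulo constants. This map kills
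$C^0$ and the planes of that family. On the other family it is the point-plane
incidence map of $\mathrm{PG}(3,q)$, which has rank $a^t$ modulo constants \cite{H}.
Using both families gives the bound $2a^t$.
\end{proof}

\section{The code of $\mathrm H(4,q^2)$}\label{code}

For the rest of the paper let $A=k[x_1,\dots,x_5,y_1,\dots,y_5]$, $z_i=x_iy_i$ and
$Q=\sum z_i$. The rings $A$, $\bar A$ and $R$ are bigraded by the degrees in $x$ and
$y$. Let $X\subset\Pp^4\times\Pp^4$ be defined by $Q=0$, and let $\theta$ exchange
$x_i$ and $y_{6-i}$. The fixed points of $\phi$ are given by $x\in\Ff_{q^2}^5$ and
$y_i=x_{6-i}^q$. They are the points of $\mathrm H(4,q^2)$, whose code we denote
by $C$.

The group $\GL_5$ acts on the $x_i$, and contragrediently on the $y_i$. Its Lie
algebra $\mathfrak g$ acts by the operators
$e_{ij}=x_i\,\partial/\partial x_j-y_j\,\partial/\partial y_i$. The space
$R_{(a,b)}$ is an induced module, with simple socle generated by $x_1^ay_5^b$. In
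$\bar A$ we have the divided powers
\[
Q^{(a)}=\sum_{|\gamma|=a,\ 0\le\gamma_i<p}z^\gamma/\gamma!.
\]
They are $\GL_5$-invariant, being the canonical elements for the pairing between
truncated polynomials in $x$ and in $y$. Since $QQ^{(2p-1)}=0$, multiplication by
$Q^{(2p-1)}$ defines a map $R\to\bar A$.

\begin{lemma}\label{injective}
This map is injective on $R_{(a,b)}$ for $a,b\le p-1$.
\end{lemma}

\begin{proof}
It suffices to check the socle, and $Q^{(2p-1)}x_1^ay_5^b$ involves the monomial
$x_1^ay_5^bz_2^{p-1}z_3^{p-1}z_4$.
\end{proof}

Let $\langle f,g\rangle$ be the coefficient of $\prod z_i^{p-1}$ in $Q^{(2p-1)}fg$.
Put $d=2p-2$, and define
\[
T=\{f\in R_{(d,d)}\mid\langle f,R_{(p-2,p-2)}\rangle=0\}.
\]
Let $T^+$ be spanned by the monomials of bidegree $(d,d)$ in
$x_1,x_2,x_3,y_3,y_4,y_5$ which are divisible by $x_1^{p-1}$ or by $y_5^{p-1}$. It
is stable under the upper triangular group.

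\begin{lemma}\label{generate}
$T$ is generated by the image of $T^+$ under the operators $e_{i+1,i}$.
\end{lemma}

\begin{proof}
Let $T_0\subseteq A_{(d,d)}$ be generated by $T^+$ under these operators. It is a
$\mathfrak g$-submodule. Let $U_l$ be spanned by the monomials of bidegree $(d,d)$
which are divisible by $x_l^{p-1}$ and do not involve $y_l$. Define $U_l'$ in the
same way, with $x$ and $y$ exchanged.

We use the following remark. Choose $r$ of the $x_i$. Then every monomial in $x$ of
degree at most $r(p-1)$ is obtained from a monomial in the chosen variables by
operators $x_m\,\partial/\partial x_i$, with $x_i$ chosen and $x_m$ not. Indeed, the
degree bound lets us replace the unchosen factors by chosen ones without raising
any exponent to the next multiple of $p$. The same holds for $y$.

Let $l,i,j$ be distinct, and put $W=k[y_i,y_j]_d$. Apply first the $e_{mi}$ with
$m\ne i$, which preserve $W$, and then the $e_{im}$ and $e_{jm}$ with $m\neq i,j$.
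By the remark, $x_l^px_i^{p-2}W$ generates $x_l^pA_{(p-2,d)}$. If we omit $m=l$ in
the second stage, we find likewise that $x_l^{p-1}x_i^{p-1}W$ generates $U_l$.
Taking $(l,i,j)=(1,3,5)$ gives $U_1\subseteq T_0$. For $l\neq1$, choose
$i,j\notin\{1,l\}$ and apply $e_{l1}^{p-1}$ to $x_1^{p-1}x_i^{p-1}W$; this gives
$U_l\subseteq T_0$. By symmetry, $T_0$ contains all the $U_l$ and $U'_l$, and hence
all multiples of $p$-th powers of the variables. Since $T^+\subseteq U_1+U'_5$, the
$U_l$ and $U_l'$ generate $T_0$. Thus $T_0$ is stable under permutation matrices
as well as triangular ones, and is a $\GL_5$-submodule.

Multiplication pairs $\bar A_{(d,d)}$ perfectly with $\bar A_{(3p-3,3p-3)}$. Let
$I$ be the annihilator of $T_0+QA_{(d-1,d-1)}$ in the latter space. We must prove
that
\[
I=Q^{(2p-1)}R_{(p-2,p-2)}.
\]
The module $I$ is the largest submodule which is killed by $Q$ and whose weights
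$\mu\in\mathbb Z^5$ all satisfy $|\mu_i|\le p-2$. So it contains the right side.

Write $\mu=\mu^+-\mu^-$ as the difference of its positive and negative parts, and
call $|\mu^+|=|\mu^-|$ the \emph{level} of $\mu$. In any nonzero submodule of $I$,
choose a weight vector $f$ of maximal level $c$. Write
\[
f=x^{\mu^+}y^{\mu^-}\sum_\gamma b_\gamma z^\gamma/\gamma!,\qquad
|\gamma|=a=3p-3-c,\quad 0\le\gamma_i\le n_i=p-1-|\mu_i|.
\]
Every $n_i$ is at least $1$. Divide the indices into two nonempty classes, the first
being $\{i\mid\mu_i>0\}$ if $c>0$. For $i$ in the first class and $j$ in the second,
$e_{ij}$ raises the level, so it kills $f$. This says that $b_\gamma$ is unchanged
when one unit of $\gamma$ is moved between $i$ and $j$ within the given bounds. A
move inside one class is a composite of two such moves, through any index of the
other class, taken in a suitable order. Hence $b_\gamma$ is constant, and we may
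take $f=x^{\mu^+}y^{\mu^-}Q^{(a)}$.

If $c\ge p-1$, operators $e_{ii'}$ within the first class raise one exponent of
$x^{\mu^+}$ to $p-1$. They do not change $\sum n_i$, so the result is nonzero. This
contradicts the condition on the weights. Thus $c\le p-2$, and then
$a+1\le\sum n_i$. Now $Qf=0$ forces $p\mid a+1$, so $c=p-2$ and $a=2p-1$.

It follows that every nonzero submodule of $I$ meets $Q^{(2p-1)}R_{(p-2,p-2)}$, and
that all weights of $I$ are at most $(p-2,0,0,0,2-p)$ in the dominance order. So $I$
has a simple socle of that highest weight and embeds in the induced module
$R_{(p-2,p-2)}$, by the dual of \cite[II.2.13]{J}. Lemma~\ref{injective} now gives
equality.
\end{proof}

\begin{proposition}\label{Twords}
$C$ is spanned by $1$ and the functions $\prod_jf_j(x^{p^j},y^{p^j})$ with all
$f_j\in T$.
\end{proposition}

\begin{proof}
Let $C'$ be this span. It is stable under the unitary group. The line $L$ given by
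$x_1=x_2=x_3=0$ is the section of the Hermitian variety by $x_1=x_2=0$. Its
characteristic function is therefore $(1-x_1^{q^2-1})(1-x_2^{q^2-1})$. The three
nonconstant terms are obtained by taking every $f_j$ equal to $(x_1y_5)^d$,
$(x_2y_4)^d$ or $(x_1x_2y_4y_5)^{p-1}$. These lie in $T$, so $C\subseteq C'$.

If all $f_j$ lie in $T^+$, the product is a function of $x_1,x_2,x_3$. It is then a
combination of $L$ and the sections by planes through $L$. Each such section is $L$
or a union of $q+1$ concurrent lines, so the product lies in $C$.

It remains to see that $(T^+)^{\otimes t}$ generates the twisted tensor product
$T\otimes T^{(p)}\otimes\dots\otimes T^{(p^{t-1})}$ under the lower unitriangular
unitary group. Grade this tensor product by the sum of the heights of the weights in
the $t$ untwisted factors. An element with subdiagonal entries $b_1,\dots,b_4$ acts as
\[
1+\sum_{i,j}b_i^{p^j}e_{i+1,i}^{(j)}
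+(\text{terms lowering the height by at least }2),
\]
where $e^{(j)}$ acts on the $j$-th factor. Here $b_1,b_2\in\Ff_{q^2}$ are arbitrary,
$b_3=-b_2^q$ and $b_4=-b_1^q$. So the $4t$ functions $b_i^{p^j}$ are linearly
independent. The group algebra therefore contains each $e^{(j)}_{i+1,i}$ up to terms
which lower the height further. Lemma~\ref{generate} and induction on the height,
starting from the lowest, complete the proof.
\end{proof}

\section{The category $\CC$ and the modules $M_a$}\label{modules}

\subsection{Bigraded spinor modules}
All modules are now bigraded, and $(F_*M)_{(a,b)}=M_{(pa,pb)}$.
Lemma~\ref{position} applies to total degrees, with $N=10$. We write
$P_{ab}=R(-a,-b)$ and $M'=\theta^*M$. The canonical bundle of $X$ is $\OO(-4,-4)$.
We have $R\Gamma(\OO(a,b))=R_{(a,b)}$ for $a,b\geq-3$, and the Euler characteristic
of $\OO(a,b)$ is the number $\chi(\xi^a\eta^b)$ of Section~\ref{intro}.

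Let $V=k^5$. For $\kappa\in\mathbb Z$, let $\BB^\kappa$ be the double complex with
\[
\Lambda^{\kappa+b-a}V\otimes P_{ab}\quad\text{in position }(a,b).
\]
The differentials are exterior multiplication by $x$, which lowers $a$, and
contraction with $y$, which lowers $b$. The rows and columns are exact on $X$. The
total complex is the doubly infinite resolution of a spinor module. Let $S^\kappa_n$
be the spinor module resolved by the part $a+b\geq n$. The bigrading of an
indecomposable module is unique up to shift, so the indecomposable bigraded MCM
modules are the $P_{ab}$ and the $S^\kappa_n$. We have
$(S^\kappa_n)'\cong S^{5-\kappa}_n$, and we put $S=S^3_4$.

Let $\MM$ consist of the $P_{ab}$ with $0\le a,b\le3$, together with
\[
S^2_3,\ S^3_3,\qquad S^1_4,\ S^2_4,\ S^3_4,\ S^4_4,\qquad S^2_5,\ S^3_5.
\]
These are the indecomposable MCM modules whose cogenerators have degrees in
$[0,3]^2$, a free module being cogenerated by its generators. Let $\MM_1$ consist of
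those which vanish in all degrees $(a,0)$ and $(0,b)$. They are the $P_{ab}$ with
$1\leq a,b\le3$ and $S,S',S^2_5,S^3_5$.

\begin{lemma}\label{list}
Let $M\in\MM$.
\begin{enumerate}
\item[(i)] $F_*M$ is a sum of members of $\MM$, and of $\MM_1$ if $M\in\MM_1$. If $M$
is generated in total degree at most $4$, no spinor module of degree $5$ occurs. If
$a+b=4$, then $F_*P_{ab}$ is free.
\item[(ii)] $R\Gamma(M(a,b))=M_{(a,b)}$ for $a,b\ge0$. Hence $\Ext$ groups between
members of $\MM$ are the same over $X$ and over $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Inspection of $\BB^\kappa$ shows that the members of $\MM$ are the indecomposable MCM
modules with the following properties. First, $M$ lives in degrees $\geq(0,0)$, and
$\bigoplus_aM_{(a,0)}$ and $\bigoplus_bM_{(0,b)}$ are free over $k[x]$ and $k[y]$.
Second, the dual of $M$ lives in degrees $\ge(1,1)$. These properties pass to $F_*M$
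and its summands. The rest of (i) follows from Lemma~\ref{position}. For (ii), use the
right resolution of $M$, whose terms are sums of $P_{ab}$ with $a,b\leq3$.
\end{proof}

Let $\CC\subset D^b(X)$ be generated by the exceptional collection
\begin{equation}\label{collection}
P_{ab}\quad(0\le a,b\le2),\qquad S^2_3,\quad S^3_3.
\end{equation}
Let $\PP_0=\{P_{11},P_{12},P_{21},P_{22}\}$.

We now modify $F_*$ so as to take account of $T$. Put $\omega_1=\OO(p-4,p-4)$ and
$J(M)=\RHom(M,\omega_1)^*$. Let $\delta$ be the reduction modulo $p$ of the integral
polynomial $(Q^p-\sum z_i^p)/p$. Multiplication by $\delta$, followed by the Cartier
map, gives a map $F_*\omega_1\to P_{22}$. With the coevaluation
$M\to J(M)\otimes\omega_1$, it yields a natural transformation
\[
\varepsilon\colon F_*M\longrightarrow J(M)\otimes P_{22}.
\]
Let $\Phi M$ be its fibre. The Cartier map of $X$ is that of the ambient space,
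preceded by multiplication by $Q^{p-1}$, and $Q^{p-1}\delta$ is a nonzero multiple of
$Q^{(2p-1)}$ in $\bar A$. So for $M=P_{ab}$ the map
\begin{equation}\label{epsilon}
\Hom(P_{22},F_*M)\longrightarrow J(M)
\end{equation}
is given, up to a nonzero scalar, by the pairing $\langle-,-\rangle$. By
Lemma~\ref{injective}, it is surjective for $0\le a,b\le3$. For $M=P_{22}$ its kernel
is $T$.

\begin{proposition}\label{embed}
$\TT(\CC,\Phi)$ has no negative cohomology, and the natural map
$H^0\TT(\CC,\Phi)\to k[X^\phi]$ is injective.
\end{proposition}

\begin{proof}
We first prove this for $F_*$. Add $P_{30}$ and $P_{03}$, which lie in $\CC^\perp$, to
(\ref{collection}), and let $\CC^+$ be the category so generated. By
Lemma~\ref{list}(ii), the projection to $\CC^+$ kills the other line bundles in $\MM$,
and sends $S^1_4$ and $S^4_4$ to $P_{22}^5$. The bundles $S$ and $S'$ have right
resolutions of length one by the enlarged collection. So the projection of $F_*$ is
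positive on $\CC^+$. By Corollary~\ref{positive}, $\TT(\CC)$ has no negative cohomology
and $H^0\TT(\CC)$ embeds in $H^0\TT(\CC^+)$.

Let $\CC_1$ be generated by $\PP_0,S,S'$, and $\CC_0$ by the $P_{a0}$ and $P_{0a}$ with
$0\le a\le3$. Then $\CC_0$ is the left orthogonal of $\CC_1$ in $\CC^+$, and the
projection of $F_*$ preserves $\CC_1$. Hence $\TT(\CC^+)=\TT(\CC_1)\oplus\TT(\CC_0)$. For
$a\geq1$, the projection of $F_*P_{a0}$ to $\CC_0$ involves only bundles $P_{c0}$ with
$c\geq1$. As $\theta$ exchanges the two axes, the only cycle contributing to $\TT(\CC_0)$
is the constant one at $\OO$. So $\TT(\CC_0)=k$, and it maps onto the constant functions.

Let $\DD_1$ be generated by $\MM_1$. It is stable under $F_*$, and $F_*$ is positive for
its exceptional collection consisting of $S$, $S'$ and the $P_{ab}$ with $1\le a,b\le3$.
Hence $H^0\TT(\CC_1)$ embeds in $H^0\TT(\DD_1)$. Finally,
$k[X^\phi]=\TT(\DD_1)\oplus\TT({}^\perp\DD_1)$, and $\CC_0\subseteq{}^\perp\DD_1$. This
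proves the assertions for $F_*$.

On the objects (\ref{collection}) the functor $J$ lies in degree $0$. So $\pi F_*$,
$J\otimes P_{22}$ and $\pi\Phi$ are all positive on $\CC$. The cone of
$\TT(\CC,\Phi)\to\TT(\CC,F_*)$ is an iterated extension of the complexes in which the
functors at the $t$ places are $\Phi,\dots,\Phi,J\otimes P_{22},F_*,\dots,F_*$. By
Lemma~\ref{trace}(i), neither this cone nor $\TT(\CC,\Phi)$ has negative cohomology.
\end{proof}

\subsection{The modules $M_a$}
Put $\widehat M_1=V\otimes P_{11}$, $\widehat M_2=V\otimes P_{21}$ and
$\widehat M_3=S$. Contraction with $y$ defines a map $\widehat M_a\to P_{a0}$, which is
surjective on $X$. We define $M_a$ by the exact sequence of modules
\begin{equation}\label{Ma}
0\to M_a\to\widehat M_a\to P_{a0}\to k[x](-a,0)\to0\qquad(a=1,2,3).
\end{equation}
The Tate resolution of $k[x](-c,0)$ is the part $a\ge c$ of $\BB^c$. It follows that
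$M_1$, $M_2$ and $M_3$ are resolved by the parts
\begin{equation}\label{resolutions}
\begin{gathered}
\{a\ge1,\ a+b\ge3\}\text{ of }\BB^1,\qquad
\{a\ge2,\ a+b\ge4\}\text{ of }\BB^2,\\
\{a\le2,\ a+b\ge4\}\text{ of }\BB^3
\end{gathered}
\end{equation}
respectively. In the stable category, $M_1\cong S^1_3$, $M_2\cong S'$ and $M_3\cong0$.
The last resolution is
\[
0\to P_{24}\to P_{23}^5\to P_{22}^{10}\oplus P_{13}\to M_3\to0.
\]
By (\ref{Ma}) and Lemma~\ref{list}(ii), the only higher cohomology of $M_a(c,b)$ with
$c,b\ge0$ is
\begin{equation}\label{axis}
H^1(M_a(c,0))=k[x]_{c-a}.
\end{equation}
Let $\PP$ consist of $\OO$, the members of $\PP_0$, and the six bundles $M_a$, $M_a'$.

\begin{lemma}\label{vanish}
The set $\PP$ generates $\CC$. For $P,M\in\PP$, the complexes $\RHom(P,M)$,
$\RHom(P,F_*M)$ and $B(P,M)=\RHom(P,\Phi M)$ lie in degree $0$. The last two are equal
unless $P=P_{22}$.
\end{lemma}

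\begin{proof}
The first statement follows from (\ref{Ma}) and the exact sequence of sheaves
$0\to M_3\to P_{21}^{10}\oplus P_{12}^5\to S^3_3\to0$.

Let $G$ be $M$ or $F_*M$. By (\ref{axis}), $\Ext^{>0}(P_{ab},G)=0$ for $a,b\geq1$ and for
$a=b=0$, and $\Ext^{>1}(P_{c0},G)=0$ for $c\geq1$. Also
$\Ext^{>0}_X(S,G)=\Ext^{>0}_R(S,G)=0$. For $G=M$ this follows from the stable
isomorphisms above. For $G=F_*M$ it follows from (\ref{resolutions}) and
Lemma~\ref{position}(ii) with $m=4$. Now (\ref{Ma}) gives $\Ext^{>0}(M_c,G)=0$, and the
case of $M'_c$ is symmetric. In the same way $J(M)$ lies in degree $0$.

We have $\Hom(P,P_{22})=0$ for $P\ne P_{22}$ in $\PP$. So it remains to show that
(\ref{epsilon}) is surjective. This follows from the case $M=P_{22}$, since on $X$ every
$M\in\PP$ is a quotient of a sum of copies of $P_{22}$.
\end{proof}

\begin{proposition}\label{ambient}
The space $Z(\PP,B)$ has dimension $\Trace(\Pi D^t)$ and embeds in $k[X^\phi]$. Under this
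embedding, $C$ is the span of the words having an entry in $\PP_0\cup\{\OO\}$.
\end{proposition}

\begin{proof}
By Proposition~\ref{embed} and Lemmas~\ref{vanish} and \ref{trace}(iii), $\TT(\CC,\Phi)$
lies in degree $0$, equals $Z(\PP,B)$, and embeds in $k[X^\phi]$. The $P_{ab}$ with
$0\le a,b\le2$, together with $M_3$ and $M_3'$, give a basis of $K_0(\CC)$. Their classes
are the $\bar g_i$, where $\xi=[\OO(1,0)]$ and $\eta=[\OO(0,1)]$. In this basis $\pi\Phi$
has matrix $D$ and $\theta^*$ has matrix $\Pi$. This gives the dimension.

Since $\Hom(\OO,F_*M)=0$ for $M\ne\OO$ in $\PP$, a nonzero word with one entry $\OO$ has
all entries $\OO$, and gives a constant. The words with all entries $P_{22}$ give the
products in Proposition~\ref{Twords}. So we must rewrite any word having an entry in
$\PP_0$ as a sum of such words.

For each $M\in\PP$ other than $\OO$ and $P_{22}$, we use a presentation
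$L_1\to L_0\to M\to0$ on $X$ from the following table or its image under $\theta$.
\[
\begin{array}{c|ccccc}
M&P_{11}&P_{12}&M_1&M_2&M_3\\ \hline
L_0&P_{21}^5&P_{22}^5&P_{12}^{10}\oplus P_{21}&P_{22}^{10}&P_{22}^{10}\\
L_1&P_{31}^{10}&P_{32}^{10}&P_{13}^{10}\oplus P_{22}^5&P_{23}^{10}&P_{33}^{10}
\end{array}
\]
They come from Koszul complexes and from (\ref{resolutions}); for $M_3$ the relations are
given by the composite of the two differentials of $\BB^3$. As a map of modules,
$L_0\to M$ is surjective in all degrees $\ge(2,2)$. Hence every map $P\to F_*M$ with
$P\in\PP_0$ lifts to $F_*L_0$. If the map lies in $B(P,M)$, the lift can be chosen in
$B(P,L_0)$. Indeed, $J(L_1)\to J(L_0)\to J(M)$ is exact, and (\ref{epsilon}) is surjective
for $L_1$.

Thus, if $P_{j+1}\in\PP_0$, we may replace $P_j=M$ by $L_0$. Repeating this, we replace
$P_j$ by a sum of copies of $P_{22}$. We then continue round the cycle.
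\end{proof}

\section{The dimension of the code}\label{dimension}

\subsection{The quotient category}
Let $\bar\PP$ be the category with objects $M_a,M_a'$, in which morphisms are taken modulo
those factoring through sums of members of $\PP_0$. Let $\bar B(P,M)$ be the quotient of
$\Hom(P,F_*M)$ by the span of the composites $P\to L\to F_*M$ and $P\to F_*L\to F_*M$, where
$L\in\PP_0$ and the last arrow is induced by a map $L\to M$. Since $\Hom(P,P_{22})=0$ for
$P\in\bar\PP$, Proposition~\ref{ambient} gives
\begin{equation}\label{codim}
\dim C=\Trace(\Pi D^t)-\dim Z(\bar\PP,\bar B).
\end{equation}

Let $G$ be $M$ or $F_*M$, with $M\in\PP$ and $M\neq\OO$. By (\ref{Ma}) and the proof of
Lemma~\ref{vanish}, there is an exact sequence
\begin{equation}\label{homs}
0\to\Hom(\widehat M_c,G)\to\Hom(M_c,G)\to H^1(G(c,0))\to0.
\end{equation}
The last term is zero for $M\in\PP_0$, so all the composites just mentioned lie in the first
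term. For $c=1,2$ they fill it. For $c=3$, a map $S\to G$ factors through members of $\PP_0$
exactly when it is stably zero. Therefore, in $\bar\PP$,
\[
\Hom(M_c,M_a)=k[x]_{c-a},\qquad\Hom(M_c',M_a')=k[y]_{c-a}.
\]
The only other nonzero morphisms are the multiples of the composite
$\iota\colon M_3'\subset S'\to M_2$ and of its image $\iota'\colon M_3\to M_2'$ under $\theta$.

We identify each object of $\bar\PP$ with the projective right $\bar\PP$-module which it
represents. Let $K$ be the cokernel of $\iota$ in the category of these modules, and $K'$ that
of $\iota'$. Let $\Psi$ be the right exact functor with $\Psi M=\bar B(-,M)$ for $M\in\bar\PP$.
We shall compute $\Psi$ on the eight modules $M_a,M'_a,K,K'$.

\subsection{Some cohomology groups}
Let $\UU$ be the kernel of $y\colon V\otimes\OO\to\OO(1)$ on the second factor $\Pp^4$. We use
the same letter for its pullback to $X$, which is the bundle of lines in $\UU$. Put
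$\EE=\UU/\OO(-1,0)$. By (\ref{resolutions}), the kernel of $S'\to M_2$ is
$P_{13}^5/P_{14}=\UU^*(-1,-3)$. So, as maps of sheaves, $\iota$ and $\iota'$ are surjective,
with kernels $Y'=\EE^*(-1,-3)$ and $Y=\EE(-3,-1)$. These lie in exact sequences
\begin{gather}
0\to Y'\to\UU^*(-1,-3)\to P_{03}\to0,\label{Yprime}\\
0\to P_{41}\to\UU(-3,-1)\to Y\to0.\label{Y}
\end{gather}

Define $\Sigma^i(M)=H^{i+2}(X,(F^*\EE)\otimes M(0,p))$. The part $a,b\geq1$ of $\BB^3$ gives an
exact sequence of sheaves
\[
0\to S\to P_{21}^{10}\oplus P_{12}^5\to P_{11}^{10}\to\EE^*(0,-1)\to0.
\]
Suppose that $H^{>0}(M(a,b))=0$ for all $a,b\geq1$, as is true of the members of $\PP$ and of
all terms of (\ref{Yprime}) and (\ref{Y}). Then $\Sigma^i(M)=\Ext^i(S,F_*M)$ for $i>0$, and
$\Sigma^0(M)$ is $\Hom(S,F_*M)$ modulo the maps factoring through members of $\PP_0$.

\begin{lemma}\label{cohomology}
\begin{enumerate}
\item[(i)] The dimensions of $\Sigma^0(M)$ for $M=M_2$, $M_3$, $M_2'$, $M_3'$ are $v$, $s$,
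$s+d_{2p-2}$, $v+d_{2p-3}$ respectively.
\item[(ii)] $\dim\Ext^1(S,F_*Y')=u$.
\item[(iii)] $\dim\Ext^1(M_3,F_*Y)=w$, and this $\SL_5$-module has no composition factor
$\bar A_{(0,2p-2)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Push forward $0\to\OO(-p,0)\to F^*\UU\to F^*\EE\to0$ to the second factor. For a bundle $\NN$
on $\Pp^4$ and $1\le a\le3$, we get
\begin{equation}\label{fibre}
\Sigma^i(\OO(-a,0)\otimes\NN)=H^i(\Pp^4,\Sym^{p+a-4}\UU\otimes\NN(p-1)).
\end{equation}
For $a=4$ the symmetric power must be replaced by the kernel of the map from the $p$-th divided
power of $\UU$ to $F^*\UU$. This kernel is the irreducible homogeneous bundle
$\Sym^p\UU/F^*\UU$. For $a=0$ there is a further contribution
$H^{i+2}((F^*\UU)\otimes\NN(p))$. For $-4\le c<p$, the only cohomology of $(F^*\UU)(c)$ is
$H^1$, of dimension $d_{c+p}$.

Write $[\lambda]$ for Weyl's dimension polynomial of $\GL_5$ at the weight $\lambda$, padded with
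zeros. Then
\[
v=[p-2,p-2,1],\quad s=[p-2,p-2,1,1],\quad u=[p-4,p-4],
\]
and $w=[p-1,p-1]-d_{2p-2}$. The bundle $(\nabla_\lambda\UU)(c)$ associated with the induced
module $\nabla_\lambda$ has Euler characteristic $[c,\lambda]$. It has only $H^0$ if
$c\ge\lambda_1$, has no sections if $c<\lambda_1$, and is acyclic if $c=\lambda_1-1$
\cite[II.2.6, II.4.5, II.5.4]{J}.

We have $M_2=\UU(-2,-1)$, and $M_3$ is an extension of $(\Lambda^2\UU)(-2,-1)$ by $P_{13}$. For
the four bundles in (i), $\Sigma^i$ vanishes for $i>0$ by the proof of Lemma~\ref{vanish}. It
vanishes for $i<0$ by (\ref{fibre}) for the unprimed ones. For the primed ones we use the
resolutions (\ref{resolutions}) as follows. The sheaf $M_2'$ is an extension of
$\EE^*(-1,-2)$ by $P_{13}$, and $M_3'$ is the kernel of $S'\to P_{03}$. In both cases
$G=F_*M$ is a module in degrees $\geq(1,1)$, and $\Sigma^{-2}(M)$ and $\Sigma^{-1}(M)$ are the
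groups $\Ext^0_R$ and $\Ext^1_R$ from the module resolved by the part $a,b\geq1$ of $\BB^3$ to
$G$. Since $G$ vanishes in all other degrees, these are the stable groups
$\Ext^{-2}(S,G)$ and $\Ext^{-1}(S,G)$. By (\ref{Ma}), $G$ is built stably from
$F_*\widehat M_a'$, $F_*P_{0a}[-1]$ and modules $k[y](0,-c)[-2]\cong S^{5-c}_{c+2}$. By
Lemma~\ref{list}, none of these involves $S^3_n$ with $n<4$. So the two groups vanish.

Thus it suffices in (i) to compute Euler characteristics. By (\ref{fibre}) and Pieri's rule they
are $v$ for $M_2$ and $s$ for $M_3$. The other two follow once we know that those of
$\Sigma^*(Y')$ and $\Sigma^*(Y)$ are $d_{2p-3}$ and $-d_{2p-2}$.

Consider (\ref{Yprime}). The bundle $\Sym^{p-3}\UU\otimes\UU^*$ contains $\Sym^{p-4}\UU$, by
coevaluation, and the quotient is acyclic after twisting by $p-4$. So
$\Sigma^*(\UU^*(-1,-3))$ lies in degree $0$, where it is $H^0((\Sym^{p-4}\UU)(p-4))$, of dimension
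$u$. The group $\Sigma^0(P_{03})$ is the same space, $\Sigma^{-1}(P_{03})$ has dimension
$d_{2p-3}$, and the other $\Sigma^i(P_{03})$ vanish. The map in degree $0$ is induced by
contraction. The composite of coevaluation and contraction is multiplication by $(p-4)+4=0$.
This proves (ii), and gives the Euler characteristic of $\Sigma^*(Y')$.

Now consider (\ref{Y}). The kernel of $\Sym^{p-1}\UU\otimes\UU\to\Sym^p\UU$ is acyclic after
twisting by $p-2$. So $\Sigma^i(\UU(-3,-1))=H^i((\Sym^p\UU)(p-2))$. This vanishes for $i=0$, and
also for $i>1$, because $\Sym^p\UU$ is the kernel of
$\Sym^pV\otimes\OO\to\Sym^{p-1}V\otimes\OO(1)$. For $i=1$ it therefore has the Weyl character of
highest weight $(p-1,p-1,0,0,0)$. That character contains the simple module
$\bar A_{(0,2p-2)}$ exactly once. The Euler characteristic of $\Sigma^*(Y)$ is that of
$(F^*\UU)(p-2)$, namely $-d_{2p-2}$, which completes (i). Since $\Sym^p\UU$ has simple socle
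$F^*\UU$, every equivariant map $\Sym^p\UU/F^*\UU\to\Sym^p\UU$ is zero. Moreover
$\Sigma^2(P_{41})=0$ by Lemma~\ref{position}. Hence $\Sigma^1(Y)=\Sigma^1(\UU(-3,-1))$.

The bundle $\UU(-3,-1)$ is the kernel of $P_{31}^5\to P_{30}$. So $H^1(Y(3p,0))=k[x]_{3p-3}$ and
$H^2(Y(3p,0))=0$, and (\ref{Ma}) gives an exact sequence
\[
k[x]_{3p-3}\to\Ext^1(S,F_*Y)\to\Ext^1(M_3,F_*Y)\to0.
\]
The first map kills the multiples of the $x_i^p$, because each composite $S\to P_{30}\to P_{20}$
factors through copies of $P_{21}$. It does not kill $f=(x_1x_2x_3)^{p-1}$. To see this, note that
$Q^{p-1}f\ne0$ in $\bar A$, so that $f\colon P_{30}\to F_*P_{30}$ is split injective. If $f$ were
killed, the composite $S\to P_{30}\to F_*P_{30}$ would lift to $F_*P_{31}^5$. Then $S\to P_{30}$
would factor through a sum of $P_{ab}$ with $b\geq1$, by Lemma~\ref{list}. These have no nonzero
maps to $P_{30}$, which is a contradiction. The image of the first map is therefore the simple
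module $\bar A_{(3p-3,0)}\cong\bar A_{(0,2p-2)}$. This proves (iii).
\end{proof}

\subsection{The functor $\Psi$}
We write $nG$ for a direct sum of $n$ copies of $G$.

\begin{lemma}\label{decompose}
There are isomorphisms of $\bar\PP$-modules
\begin{align*}
\Psi M_1&\cong d_{p-1}M_1\oplus d_{2p-1}K\oplus d_{3p-1}M_3,\\
\Psi K&\cong d_{p-2}M_1\oplus d_{2p-2}K\oplus(d_{3p-2}+u)M_3\oplus wM_3',\\
\Psi M_2&\cong d_{p-2}M_1\oplus d_{2p-2}M_2\oplus(d_{3p-2}+v)M_3\oplus sM_3',\\
\Psi M_3&\cong d_{p-3}M_1\oplus d_{2p-3}M_2\oplus(d_{3p-3}+s)M_3\oplus vM_3'.
\end{align*}
\end{lemma}

\begin{proof}
Let $G$ be $\Psi M_a$, or $\Psi K$ with $a=2$. By (\ref{axis}) and (\ref{homs}), $G$ vanishes on
$M_1'$ and $M_2'$. Its restriction to $M_1,M_2,M_3$ maps onto the module
$M_c\mapsto k[x]_{pc-a}$, with a kernel $G_0$ supported at $M_3$. Since $k[x]$ is free over
$k[x_1^p,\dots,x_5^p]$, this quotient is projective for the subcategory on $M_1,M_2,M_3$, with
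$d_{pc-a}$ generators at $M_c$. The map $G(\iota)$ kills the image of $G(M_1)$, and so induces
\[
\iota^*\colon\bar A_{(2p-a,0)}\to G(M_3').
\]
If $r$ is the rank of $\iota^*$, it follows that
\begin{multline*}
G\cong d_{p-a}M_1\oplus rM_2\oplus(d_{2p-a}-r)K\\
\oplus(d_{3p-a}+\dim G_0)M_3\oplus(\dim G(M_3')-r)M_3'.
\end{multline*}

Let $G=\Psi M_1$. The generators of $M_1$ belong to $\PP_0$, and $\Omega M_1$ has a linear
resolution starting in total degree $4$. By Lemma~\ref{position}(ii), every map from $S$ or $S'$
to $F_*M_1$ lifts to $F_*(P_{12}^{10}\oplus P_{21})$. So $G_0=0$ and $G(M_3')=0$.

Let $G=\Psi M_a$ with $a=2,3$. The only member of $\PP_0$ with nonzero maps to $M_a$ is
$P_{22}$, and $F_*P_{22}$ is free. Hence $G_0=\Sigma^0(M_a)$ and $G(M_3')\cong\Sigma^0(M_a')$,
and both are stable $\Hom$ groups. By Lemma~\ref{cohomology}(i), we need only show that $\iota^*$
is injective. The sequence (\ref{Ma}) gives a triangle
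\[
k[x](-a,0)[-2]\to M_a\to[\widehat M_a\to P_{a0}].
\]
Its first arrow is the canonical map from the lowest local cohomology module $H^2_{(y)}(M_a)$,
and so is functorial. For $a=2$ it is a stable isomorphism, as is $S'\to M_2$. Let
$f\colon M_2\to F_*M_a$ have nonzero class in $\bar A_{(2p-a,0)}$. Then $f$ induces a split
injection $k[x](-2,0)\to F_*(k[x](-a,0))$. If the composite $S'\to M_2\to F_*M_a$ were stably
zero, there would be a nonzero stable map from $S'$ to $F_*\widehat M_a[-1]$ or to
$F_*P_{a0}[-2]$. This needs a spinor summand of degree $3$ in $F_*\widehat M_a$, or of degree $2$
in $F_*P_{a0}$. Both are excluded by Lemma~\ref{list}.

Finally let $G=\Psi K$, the cokernel of $\Psi\iota$. Since $H^1(Y'(a,b))=0$ for $a,b\ge1$, the
composites factored out in the definition of $\bar B(-,M_2)$ all lift to $F_*M_3'$. By the
vanishing results in the proof of Lemma~\ref{vanish},
\[
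G_0=\Ext^1(S,F_*Y'),\qquad G(M_3')=\Ext^1(M_3',F_*Y').
\]
By Lemma~\ref{cohomology} these have dimensions $u$ and $w$, and the second has no composition
factor $\bar A_{(2p-2,0)}$. As $\iota^*$ is $\SL_5$-equivariant, $r=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hermitian}]
Let $\DD$ be the bounded homotopy category of direct sums of the eight modules
$M_a,M_a',K,K'$. These form a full exceptional collection in $\DD$. By Lemma~\ref{decompose} and
its image under $\theta$, the functor $\Psi$ acts on $\DD$, with all multiplicities in degree $0$.
Its matrices on the invariant and anti-invariant parts of $K_0(\DD)$ are $E_+$ and $E_-$, with rows
in the order $M_1,K,M_2,M_3$. By Lemma~\ref{trace}(i), $\TT(\DD,\Psi)$ lies in degree $0$ and has
dimension $\Trace(E_+^t)-\Trace(E_-^t)$.

Let $\DD_0$ be generated by the six projective modules. By Lemma~\ref{trace}(iii),
$H^0\TT(\DD_0)=Z(\bar\PP,\bar B)$. We obtain a second exceptional collection in $\DD$ by replacing
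$K$ with the complex
\[
\widetilde K=[M_3'\to M_2\to K]
\]
in degrees $-2,-1,0$, and $K'$ with $\widetilde K'$. These two complexes are exact as complexes of
modules, so they lie in $\DD_0^\perp$. For the new collection all multiplicities lie in degrees
$\leq0$. Since $\Psi$ is right exact, $\Psi\widetilde K$ is exact in degrees $-1$ and $0$. Hence
the multiplicities of the projective modules in it lie in degrees $\le-2$. The multiplicity of
$\widetilde K'$ in it is zero, because $K'$ occurs in none of its terms.

A cycle cannot be constant at $\widetilde K$ or at $\widetilde K'$, since $\theta$ exchanges them.
So every contributing cycle which leaves $\DD_0$ contains a step from one of them to a projective
module. By Lemma~\ref{trace}(i), the cone of $\TT(\DD_0)\to\TT(\DD)$ lies in degrees $\le-2$, and
this map is an isomorphism on $H^0$. Thus
\[
\dim Z(\bar\PP,\bar B)=\Trace(E_+^t)-\Trace(E_-^t),
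\]
and the theorem follows from (\ref{codim}).
\end{proof}

\end{document}
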